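\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title{Lattice polytopes of given degree and large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Say that a lattice polytope $P$ of dimension $d$ has {\it degree} $s$ if $(d+1-s)P$ is the smallest positive integer multiple of $P$ with a lattice point in its interior. Equivalently, $s$ is the degree of the Ehrhart $h^*$-polynomial of $P$. The leading coefficient $h^*_s(P)$ counts the interior lattice points of that multiple, and the normalized volume $\Vol(P)$ is the sum of all the coefficients. Batyrev conjectured that $s$ and $h^*_s(P)$ bound the volume, however large the dimension is \cite{Batyrev}. Haase, Nill, and Payne proved the conjecture \cite{HNP}, but their proof leaves the size of the best bound open.

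\begin{problem}
\label{problem}
For a positive integer $s$, let $c_s$ be the supremum of $\Vol(P)/h^*_s(P)$ over all lattice polytopes $P$ of degree $s$, in all dimensions. How fast does $c_s$ grow?
\end{problem}

Polytopes of degree $1$ were classified by Batyrev and Nill \cite{BN}, and Treutlein found the sharp volume bound in degree $2$ \cite{Treutlein}. Most other work concerns the case $d=s$, where $P$ itself has $k\geq 1$ interior lattice points. There a bound was found by Hensley \cite{Hensley} and improved by Lagarias--Ziegler \cite{LZ} and Pikhurko \cite{Pikhurko}. The largest known examples, due to Zaks, Perles, and Wills \cite{ZPW}, have volume $(k+1)t_s^2$, where
$$t_1=1,\qquad t_{i+1}=t_i(t_i+1).$$
(The numbers $t_i+1=2,3,7,43,\ldots$ form Sylvester's sequence.) Averkov, Kr\"umpelmann, and Nill showed that these examples are nearly optimal among simplices with $d=s$ \cite{AKN2}. When $d$ is arbitrary, the bound in \cite{HNP} is doubly exponential in $s^2$, whereas $t_s^2$ is doubly exponential in $s$.

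We solve Problem \ref{problem} by finding the asymptotics of $\log c_s$.

\begin{theorem}[Theorem \ref{main}]
\label{intro-main}
For every positive integer $s$,
$$2t_s^2\leq c_s\leq (4s)^{80s^2}\,t_s^2.$$
In particular, $c_s=t_s^{2+o(1)}$ as $s\to\infty$.
\end{theorem}

Thus $c_s^{1/2^s}$ converges to $\lim t_s^{2/2^s}=1.5979\ldots$. We do not determine $c_s$ exactly. The factor $(4s)^{80s^2}$ should be unnecessary (Conjecture \ref{conj}).

The method of \cite{HNP} is to write $P$ as a Cayley sum of polytopes in $\R^n$, with $n$ bounded in terms of $s$, and then to apply a bound of Hensley's type in dimension $n$. Optimal forms of those two steps would not give Theorem \ref{intro-main}. Indeed, twice a unimodular $2s$-simplex has degree $s$ and is not a nontrivial Cayley sum. So one must allow $n=2s$, and $t_{2s}\geq t_s^{2^s}$. The point of our argument is that the length of the Sylvester recursion is controlled by the degree, while $n$ contributes only a factor $n^{O(n)}$.

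This is seen most clearly in our second result, where the constant is exact. It says that some interior lattice point lies at a definite depth in any prescribed direction.

\begin{theorem}[Theorem \ref{depth}]
\label{intro-depth}
Let $P$ be a lattice polytope of dimension $d$ and degree $s\geq 1$. Put $q=d+1-s$ and $\gamma=1/t_{s+1}$. For every point $y\in P$, the polytope $\gamma y+(q-\gamma)P$ contains an interior lattice point of $qP$. For every $d\geq s$, this value of $\gamma$ is the largest possible.
\end{theorem}

For example, a Gorenstein polytope of degree $s$ has lattice width at most $t_{s+1}$ with respect to each facet (Corollary \ref{gorenstein}). When $d=s$ and $P$ has exactly one interior lattice point, Theorem \ref{intro-depth} is the asymmetry bound of \cite{AKN1}; Ambro proved a related bound for log canonical thresholds on toric varieties \cite{Ambro}.

Finally, the volume bound extends to multiples of $P$ beyond the first one with an interior lattice point, again uniformly in the dimension.

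\begin{theorem}[Corollary \ref{multiples}]
Let $P$ be a lattice polytope of dimension $d$, and let $1\leq \ell\leq d$. If $(d+1-\ell)P$ has $k\geq 1$ interior lattice points, then $\Vol(P)\leq (8\ell)^{320\ell^2}\,t_\ell^2\,k$.
\end{theorem}

Three ideas in the proofs come from earlier work. Moving from one interior lattice point to a deeper one by Diophantine approximation goes back to \cite{Hensley,LZ,Pikhurko}, and our use of Minkowski's theorem follows \cite{Averkov,AKN1,AKN2}. The comparison of products and sums with Sylvester's sequence is a variant of Soundararajan's argument \cite{Sound}. The alternative between having many lattice points and having a small projection is in the spirit of Kannan--Lov\'asz \cite{KL} and Nill--Ziegler \cite{NZ}.

\section{Notation and background}

The sequence $t_i$ begins $1,2,6,42,1806$. Since $1/(t_i+1)=1/t_i-1/t_{i+1}$, we have
\begin{equation}
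\label{sylvester}
1-\sum_{i=1}^{\ell}\frac{1}{t_i+1}=\prod_{i=1}^{\ell}\frac{1}{t_i+1}=\frac{1}{t_{\ell+1}}
\end{equation}
for all $\ell\geq 0$. It follows that $t_1\cdots t_\ell\leq t_\ell^2$. Also, $t_\ell\geq 2^{2^{\ell-2}}$ for $\ell\geq 2$.

We write $\vol$ for the volume which gives measure $1$ to a fundamental domain of the relevant lattice. For a $d$-dimensional polytope, $\Vol=d!\vol$.

For a lattice polytope $P\subset\R^d$ of dimension $d$, the integers $h^*_j$ are defined by
$$\sum_{m\geq 0}|mP\cap\Z^d|\,x^m=\frac{h_0^*+h_1^*x+\cdots+h_s^*x^s}{(1-x)^{d+1}}.$$
They are nonnegative, they add up to $\Vol(P)$, and they do not change if $P$ is replaced by the lattice pyramid $\conv(P\times\{0\},e_{d+1})\subset\R^{d+1}$. By Ehrhart reciprocity, the number of interior lattice points of $qP$ is
\begin{equation}
\label{reciprocity}
\sum_j h_j^*\binom{q+j-1}{d}.
\end{equation}
See \cite{BR} for these facts. We also use Stanley's inequality \cite{Stanley}:
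\begin{equation}
\label{stanley}
h_0^*+\cdots+h_i^*\leq h_s^*+\cdots+h_{s-i}^*\qquad\text{for }0\leq i\leq s/2.
\end{equation}

The {\it cone over} $P$ is the cone $\sigma\subset\R^{d+1}$ generated by $P\times\{1\}$. The last coordinate is called the {\it height}, and we identify $qP$ with the slice of $\sigma$ at height $q$.

Let $P_1,\ldots,P_N$ be lattice polytopes in $\R^n$ whose Minkowski sum $E=P_1+\cdots+P_N$ has dimension $n$. Their {\it Cayley sum} $P_1*\cdots*P_N$ is the convex hull of the sets $P_i\times\{e_i\}$ in $\R^n\times\R^N$. It is a lattice polytope of dimension $n+N-1$. The cone over it is
$$\sigma=\Big\{(z,\lambda)\in\R^n\times\R^N_{\geq 0}\;:\;z\in\textstyle\sum_i\lambda_iP_i\Big\},$$
with height $\sum_i\lambda_i$. A point $(z,\lambda)$ is interior to $\sigma$ exactly when all $\lambda_i$ are positive and $z$ is interior to $\sum_i\lambda_iP_i$. We allow $N=1$.

\begin{theorem}[Haase--Nill--Payne \cite{HNP}]
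\label{cayley}
A lattice polytope of degree $s\geq 1$ is unimodularly equivalent to a Cayley sum of lattice polytopes in $\R^n$ for some $n\leq (s^2+19s-4)/2$. In particular, $n\leq 8s^2$.
\end{theorem}

\begin{lemma}
\label{cayleyvolume}
In the notation above, $\Vol(P_1*\cdots*P_N)\leq n!\vol(E)$.
\end{lemma}

\begin{proof}
By the theory of mixed volumes, $\vol(\sum_i\lambda_iP_i)=\sum_{|\alpha|=n}b_\alpha\lambda^\alpha$ with all $b_\alpha\geq 0$. The normalized volume of a polytope is the integral of $\exp(-\text{height})$ over its cone. In our case that integral is $\sum_\alpha b_\alpha\,\alpha_1!\cdots\alpha_N!$, which is at most $n!\sum_\alpha b_\alpha=n!\vol(E)$.
\end{proof}

We need two standard facts about convex bodies \cite{Schneider}. First, if a convex body is projected linearly with fibers of dimension $b\geq 1$, then the $b$th root of the fiber volume is a concave function on the image (Brunn's theorem). Second, if $g\geq 0$ is concave on an $r$-dimensional convex body $Q$ with barycenter $y$, then
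\begin{equation}
\label{barycenter}
\int_Q g\leq \vol(Q)\,g(y)\qquad\text{and}\qquad \sup_Q g\leq (r+1)\,g(y).
\end{equation}
The first inequality is Jensen's. The second holds because $y\in\frac{1}{r+1}y'+\frac{r}{r+1}Q$ for each $y'\in Q$.

The {\it lattice width} of a convex body $B\subset\R^b$ is the smallest length of an interval $\varphi(B)$, where $\varphi\colon\Z^b\to\Z$ is a surjective homomorphism. The flatness theorem says that a convex body with no interior lattice point has lattice width at most $b^{5/2}$ \cite[section VII.8]{Barvinok}. Here is a well-known consequence.

\begin{lemma}
\label{flat}
Let $B\subset\R^b$ be a convex body with at most $k$ interior lattice points. If $B$ has lattice width greater than $2b^{5/2}$, then $\vol(B)\leq 2^bk$.
\end{lemma}

\begin{proof}
Every translate of $\frac12B$ has an interior lattice point. So the interior of $\frac12B$ maps onto $\R^b/\Z^b$, and hence contains a measurable fundamental domain $\Phi$. For each $a\in\frac12B$, some point of $a+\Phi$ is a lattice point, and that point is interior to $B$. Thus $\frac12B$ is covered by $k$ translates of $-\Phi$, each of volume $1$.
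\end{proof}

\section{Interior points of large depth}

In this section we prove Theorem \ref{intro-depth}. The arithmetic is contained in the following lemma. Its constant $t_{\ell+1}$ depends on the excess of the number of terms over $q$, rather than on the number of terms. The upper bound on $m$ will be used in section \ref{cayleysection}.

\begin{lemma}
\label{jump}
Let $q\geq 1$, $\ell\geq 0$, and $p\leq q-1+\ell$ be integers. Let $\beta_1,\ldots,\beta_p\in(0,1]$ satisfy
$$0<q-(\beta_1+\cdots+\beta_p)<\frac{1}{t_{\ell+1}}.$$
Then there are integers $m,m_1,\ldots,m_p$ such that
$$1\leq m<(q+1)t_{\ell+1},\qquad \sum_i m_i=mq,\qquad (m+1)\beta_i>m_i\ \text{ for all }i.$$
\end{lemma}

\begin{proof}
Order the numbers so that $\beta_1\geq\cdots\geq\beta_p$. We compare them with the sequence
$$(a_1,a_2,\ldots)=\Big(\underbrace{1,\ldots,1}_{q-1},\ \frac{1}{t_1+1},\ \frac{1}{t_2+1},\ \ldots\Big).$$
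By \eqref{sylvester}, $a_1+\cdots+a_p\leq q-1/t_{\ell+1}<\beta_1+\cdots+\beta_p$. Let $j$ be the smallest index with $\beta_1+\cdots+\beta_j>a_1+\cdots+a_j$. Since all $\beta_i$ are at most $1$, we have $q\leq j\leq p$. Put
$$\tau=t_{j-q+2}\leq t_{\ell+1},\qquad \rho=q-(\beta_1+\cdots+\beta_j).$$
By \eqref{sylvester} again, $q-(a_1+\cdots+a_j)=a_1\cdots a_j=1/\tau$. Hence $0<\rho\tau<1$.

By the choice of $j$, the sums $R_h=\sum_{i=h}^j(\beta_i-a_i)$ are positive for $1\leq h\leq j$. Using $\log x\geq 1-1/x$ and summation by parts, we get
$$\sum_{i=1}^j\log\frac{\beta_i}{a_i}\geq\sum_{i=1}^j\frac{\beta_i-a_i}{\beta_i}
=\frac{R_1}{\beta_1}+\sum_{h=2}^jR_h\Big(\frac{1}{\beta_h}-\frac{1}{\beta_{h-1}}\Big)>0.$$
That is,
\begin{equation}
\label{product}
\tau\beta_1\cdots\beta_j>1.
\end{equation}

Let $\Omega\subset\R^{j+1}$ be the parallelepiped defined by
$$|\beta_iy_0-y_i|<\beta_i\quad(1\leq i\leq j),\qquad |qy_0-y_1-\cdots-y_j|<1.$$
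Subtracting the first $j$ linear forms from the last one gives $\rho y_0$. So $\Omega$ has volume $2^{j+1}\beta_1\cdots\beta_j/\rho$, and $|y_0|<(q+1)/\rho$ on $\Omega$. Let $\Omega'$ be the part of $\Omega$ where $|y_0|<(q+1)\tau$. Since $\Omega=-\Omega$, Brunn's theorem shows that the volume of the slice of $\Omega$ at $y_0$ is a nonincreasing function of $|y_0|$. Therefore, by \eqref{product},
$$\vol(\Omega')\geq\rho\tau\vol(\Omega)=2^{j+1}\tau\beta_1\cdots\beta_j>2^{j+1}.$$
By Minkowski's theorem, $\Omega'$ contains a nonzero integer point $(m,m_1,\ldots,m_j)$. If $m$ were zero, then $|m_i|<\beta_i\leq 1$ would force all $m_i$ to be zero. So, after changing signs, we have $1\leq m<(q+1)\tau$. The inequalities defining $\Omega$ give $\sum_{i\leq j}m_i=mq$ and $m_i<(m+1)\beta_i$. Setting $m_i=0$ for $i>j$ completes the proof.
\end{proof}

Let $\sigma$ be the cone over a $d$-dimensional lattice polytope $P$, and let $c$ be an interior point of $\sigma$. Define the {\it depth} of a point $x\in\sigma$ by
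$$\depth_c(x)=\max\{\gamma\geq 0\;:\;x-\gamma c\in\sigma\}.$$
This is positive exactly when $x$ is interior to $\sigma$. The next lemma supplies the hypothesis $\beta_i\leq 1$ of Lemma \ref{jump}. It does not assume that $qP$ is the first multiple with an interior lattice point, since that property is lost under projection.

\begin{lemma}
\label{deepest}
Let $q$ be a positive integer such that $qP$ has an interior lattice point. Let $\delta>0$ be the largest depth of a lattice point of $\sigma$ at height $q$. Then some lattice point $x$ of height $q$ can be written as
$$x=\delta c+\beta_1v_1+\cdots+\beta_pv_p,$$
where $p\leq d$, the $v_i$ are distinct vertices of $P$, and $0<\beta_i\leq 1$.
\end{lemma}

\begin{proof}
For each lattice point $x$ of height $q$ and depth $\delta$, let $F(x)$ be the smallest face of $\sigma$ containing $x-\delta c$. This is a proper face. Choose $x$ so that $F(x)$ has the largest possible dimension. By Carath\'eodory's theorem, $x-\delta c=\sum_{i=1}^p\beta_iv_i$ with linearly independent vertices $v_i$ and all $\beta_i>0$. Then $F(x)$ is the smallest face containing all the $v_i$, and so $p\leq d$.

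Suppose that $\beta_1>1$, say. Choose a vertex $v$ of $P$ outside $F(x)$, and put $x'=x-v_1+v$. This is a lattice point of height $q$, and $x'-\delta c$ is a combination of $v,v_1,\ldots,v_p$ with positive coefficients. So $x'$ has depth at least $\delta$, hence exactly $\delta$. But $F(x')$ strictly contains $F(x)$, a contradiction.
\end{proof}

\begin{theorem}
\label{depth}
Let $P$ be a lattice polytope of dimension $d$, let $1\leq\ell\leq d$, and put $q=d+1-\ell$ and $\gamma=1/t_{\ell+1}$. Suppose that $qP$ has an interior lattice point. Then for every $y\in P$, the polytope $\gamma y+(q-\gamma)P$ contains an interior lattice point of $qP$. For each $d$ and $\ell$, there is a polytope of degree $\ell$ for which no larger $\gamma$ has this property.
\end{theorem}

\begin{proof}
First let $y$ be interior to $P$. Apply Lemma \ref{deepest} with $c=(y,1)$. Comparing heights gives $q-\sum_i\beta_i=\delta$, and $p\leq d=q-1+\ell$. If $\delta<\gamma$, then Lemma \ref{jump} gives a lattice point
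$$(m+1)x-\sum_im_iv_i=(m+1)\delta c+\sum_i\big((m+1)\beta_i-m_i\big)v_i.$$
It has height $(m+1)q-mq=q$ and depth at least $2\delta$, which is impossible. So $\delta\geq\gamma$, and $x$ is the required point. Since $qP$ has only finitely many interior lattice points, the statement for $y$ on the boundary follows by taking a limit.

For the last assertion, consider the simplex
$$R=\conv\big(0,(t_1+1)e_1,\ldots,(t_\ell+1)e_\ell\big)\subset\R^\ell.$$
By \eqref{sylvester}, its only interior lattice point is $(1,\ldots,1)$, whose barycentric coordinate at the vertex $0$ is $1/t_{\ell+1}$. Let $P$ be obtained from $R$ by taking $q-1$ lattice pyramids. Then $P$ has dimension $d$ and degree $\ell$. In the cone over $P$, the only interior lattice point of height $q$ is the sum of the interior lattice point of $R$ and the $q-1$ new vertices. Taking $y$ to be the vertex $0$ of $R$ shows that $\gamma$ cannot be increased.
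\end{proof}

A lattice polytope is {\it Gorenstein} if some multiple $qP$ has an interior lattice point at lattice distance $1$ from every facet. That point is then the only interior lattice point of $qP$, and $P$ has degree $d+1-q$.

\begin{corollary}
\label{gorenstein}
In a Gorenstein polytope of degree $s\geq 1$, every vertex has lattice distance at most $t_{s+1}$ from the hyperplane of every facet. Equality occurs in each dimension $d\geq s$.
\end{corollary}

\begin{proof}
Let $g$ be the primitive linear form defining a facet of the cone, and let $x$ be the interior lattice point of $qP$. For a vertex $v$, Theorem \ref{depth} gives $1=g(x)\geq g(v)/t_{s+1}$. The pyramids over $R$ above are Gorenstein and attain the bound.
\end{proof}

\section{The volume of a Cayley sum}
\label{cayleysection}

The depth in Theorem \ref{depth} is measured using a point $c$ of height $1$. For a Cayley sum with $N$ factors, we need a point $c$ that has weight $1$ in every factor, and so has height $N$. Theorem \ref{depth} would then lose a factor of $N$, which is not bounded in terms of the degree. We now remove that loss.

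Fix integers $N\geq 1$ and $f\geq 0$. Call $\nu=(\nu_1,\ldots,\nu_N)$ {\it admissible} if the $\nu_i$ are positive integers with sum $N+f$. For $r\geq 0$, put
$$T_r=t_{\max(r-f,0)+1}.$$

\begin{proposition}
\label{cayleydepth}
Let $r\geq 1$, and let $Q_1,\ldots,Q_N\subset\R^r$ be lattice polytopes whose sum $Q$ has dimension $r$. Suppose that $\sum_i\nu_iQ_i$ has an interior lattice point for some admissible $\nu$. Let $y$ be an interior point of $Q$, and let $0<\gamma\leq 1/(2rT_r)$. Then for some admissible $\nu$, there is a lattice point in
$$\gamma y+\sum_i(\nu_i-\gamma)Q_i.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{deepest} to $Q_1*\cdots*Q_N$, with $q=N+f$ and $c=(y,1,\ldots,1)$. We obtain a lattice point
$$x=(z,\nu)=\delta c+\sum_{j=1}^p\beta_jv_j,\qquad p\leq N+r-1,\quad 0<\beta_j\leq 1,$$
with $\nu$ admissible. It suffices to show that $\delta\geq 1/(2rT_r)$. Suppose that $\delta<1/(2rT_r)$.

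Each vertex $v_j$ belongs to one factor $Q_i\times\{e_i\}$, and the coefficients $\beta_j$ belonging to the $i$th factor add up to $\nu_i-\delta>0$. So each factor contains at least one $v_j$, and at most $r-1$ factors contain more than one. Let $I\subset\{1,\ldots,N\}$ consist of $1$ and the indices of the latter factors. Then $1\leq|I|\leq r$. Let $J$ be the set of $j$ such that $v_j$ belongs to a factor with index in $I$.

For $i\notin I$, the $i$th factor has a single coefficient $\nu_i-\delta$, which is at most $1$. So $\nu_i=1$, and $\beta_j=1-\delta$ for all $j\notin J$. Put $q'=\sum_{i\in I}\nu_i=|I|+f$. Then
$$|J|=p-(N-|I|)\leq q'-1+(r-f),\qquad 0<q'-\sum_{j\in J}\beta_j=|I|\,\delta<\frac{1}{T_r}.$$
The second inequality implies $|J|\geq q'$. By the first, we then have $f\leq r-1$, and so $q'+1\leq 2r$.

Apply Lemma \ref{jump} to the numbers $\beta_j$ for $j\in J$, with $q'$ in place of $q$ and $\ell=r-f$. We get integers $m\geq 1$ and $m_j$ with $m+1\leq(q'+1)T_r\leq 2rT_r$. Consider the lattice point
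$$x'=(m+1)x-\sum_{j\in J}m_jv_j-m\sum_{j\notin J}v_j.$$
Its height is $(m+1)q-mq'-m(N-|I|)=q$. Moreover,
$$x'-(m+1)\delta c=\sum_{j\in J}\big((m+1)\beta_j-m_j\big)v_j+\big(1-(m+1)\delta\big)\sum_{j\notin J}v_j,$$
and all coefficients on the right are positive. So $x'$ has depth greater than $\delta$, a contradiction.
\end{proof}

We apply this to projections of the Minkowski sum. Each added dimension costs a single factor $T_r$, apart from a power of $n$. The errors are therefore multiplied from one step to the next, and never squared.

\begin{theorem}
\label{cayleybound}
Let $P=P_1*\cdots*P_N$ be a Cayley sum of lattice polytopes in $\R^n$, of dimension $d=n+N-1$. Let $1\leq\ell\leq d$, and suppose that $(d+1-\ell)P$ has $k\geq 1$ interior lattice points. Then
$$\Vol(P)\leq(2n)^{5n}\,t_\ell^2\,k.$$
\end{theorem}

\begin{proof}
An interior lattice point of the cone over $P$ has height at least $N$. So $f=n-\ell$ is nonnegative, $d+1-\ell=N+f$, and $k$ is the total number of interior lattice points of the polytopes $\sum_i\nu_iP_i$ with $\nu$ admissible. Put $E=\sum_iP_i$ and $A=4n^{7/2}$. We will show that
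\begin{equation}
\label{goal}
\vol(E)\leq A^n\,T_0\cdots T_{n-1}\,k.
\end{equation}
This implies the theorem by Lemma \ref{cayleyvolume}, because $T_0\cdots T_{n-1}=t_1\cdots t_\ell\leq t_\ell^2$ and $n!A^n\leq(2n)^{5n}$.

Let $r\leq n$ be the largest integer for which there is a surjective homomorphism $\pi\colon\Z^n\to\Z^r$ with
\begin{equation}
\label{projection}
\vol(\pi E)\leq A^r\,T_0\cdots T_{r-1}.
\end{equation}
Such an integer exists, since for $r=0$ both sides are $1$. If $r=n$, then \eqref{goal} holds. So assume that $b=n-r$ is positive. Let $y$ be the barycenter of $\pi E$, let $E_y=E\cap\pi^{-1}(y)$, and put $\gamma=1/(2nT_r)$.

We claim that there are an admissible $\nu$ and a point $u\in\sum_i(\nu_i-\gamma)P_i$ such that $z=\gamma y+\pi(u)$ lies in $\Z^r$. For $r=0$ there is nothing to prove. For $r\geq 1$ it follows from Proposition \ref{cayleydepth} for the polytopes $\pi P_i$, because $\pi$ maps interior lattice points to interior lattice points.

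The $b$-dimensional convex body $B=u+\gamma E_y$ lies in the affine space $\pi^{-1}(z)$, whose integer points form a coset of $\Z^n\cap\ker\pi$. Since $y$ is interior to $\pi E$, the relative interior of $E_y$ is contained in the interior of $E$. Hence the relative interior of $B$ is contained in the interior of
$$\gamma E+\sum_i(\nu_i-\gamma)P_i=\sum_i\nu_iP_i.$$
So $B$ has at most $k$ lattice points in its relative interior.

Suppose that $B$ has lattice width at most $2n^{5/2}$, attained by a surjection $\varphi\colon\Z^n\cap\ker\pi\to\Z$. Extend $\varphi$ to $\Z^n$. Then $\pi'=(\pi,\varphi)\colon\Z^n\to\Z^{r+1}$ is surjective. The length of the fibers of $\pi'E\to\pi E$ is a concave function, whose value at $y$ is at most $2n^{5/2}/\gamma=AT_r$. By the first inequality in \eqref{barycenter}, $\vol(\pi'E)\leq AT_r\vol(\pi E)$. This contradicts the maximality of $r$.

Thus Lemma \ref{flat} applies to $B$, and gives
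$$\vol(E_y)\leq(2/\gamma)^bk=(4nT_r)^bk.$$
By Brunn's theorem and the second inequality in \eqref{barycenter}, every fiber of $E\to\pi E$ has volume at most $(r+1)^b\vol(E_y)$. Since $r+1\leq n$, we conclude that
$$\vol(E)\leq\vol(\pi E)\,(4n^2T_r)^bk\leq\vol(\pi E)\,A^b\,T_r\cdots T_{n-1}\,k.$$
Together with \eqref{projection}, this proves \eqref{goal}.
\end{proof}

\section{Lattice polytopes of large volume}

\begin{theorem}
\label{main}
Let $s$ and $k$ be positive integers. Every lattice polytope $P$ of degree $s$ with $h_s^*(P)=k$ satisfies
$$\Vol(P)\leq(4s)^{80s^2}\,t_s^2\,k.$$
In every dimension $d\geq s$, there is such a polytope of volume $(k+1)t_s^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{cayley}, $P$ is a Cayley sum of polytopes in $\R^n$ with $n\leq 8s^2$. Theorem \ref{cayleybound} with $\ell=s$ gives the upper bound, since $(2n)^{5n}\leq(16s^2)^{40s^2}=(4s)^{80s^2}$.

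The examples are the iterated lattice pyramids over the simplex of \cite{ZPW},
$$\conv\big(0,(t_1+1)e_1,\ldots,(t_{s-1}+1)e_{s-1},(k+1)t_se_s\big)\subset\R^s.$$
By \eqref{sylvester}, this simplex has volume $(k+1)t_s^2$, and its interior lattice points are the points $(1,\ldots,1,j)$ with $1\leq j\leq k$. So it has degree $s$ and $h_s^*=k$, as do the pyramids over it.
\end{proof}

Theorem \ref{intro-main} follows: take $k=1$ for the lower bound, and note that $s^2\log s=o(\log t_s)$.

\begin{corollary}
\label{multiples}
Let $P$ be a lattice polytope of dimension $d$, and let $1\leq\ell\leq d$. If $(d+1-\ell)P$ has $k\geq 1$ interior lattice points, then $\Vol(P)\leq(8\ell)^{320\ell^2}\,t_\ell^2\,k$.
\end{corollary}

\begin{proof}
Let $s$ be the degree of $P$, so that $s\geq\ell$. If $s<2\ell$, then $P$ is a Cayley sum with $n\leq 32\ell^2$, and the result follows from Theorem \ref{cayleybound}. Suppose that $s\geq 2\ell$. By \eqref{reciprocity}, we have $k\geq\sum_{j\geq\ell}h_j^*$. By \eqref{stanley} with $i=\ell-1$, we have $\sum_{j<\ell}h_j^*\leq\sum_{j\geq\ell}h_j^*$. Hence $\Vol(P)\leq 2k$.
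\end{proof}

We expect that the examples in Theorem \ref{main} are optimal.

\begin{conjecture}
\label{conj}
For $s\geq 3$, every lattice polytope $P$ of degree $s$ satisfies $\Vol(P)\leq(h_s^*(P)+1)\,t_s^2$. In particular, $c_s=2t_s^2$.
\end{conjecture}

In degree $1$ this inequality is an identity. In degree $2$ it holds except for the iterated pyramids over three times a unimodular triangle, which have $h_2^*=1$ and volume $9$ \cite{Treutlein}. For $d=s$ the conjecture goes back to \cite{ZPW,Hensley}; it is proved in \cite{AKN1} for simplices with one interior lattice point and in \cite{BKN} for reflexive polytopes. The proof of Theorem \ref{cayleybound} does not give the exact constant, because it loses powers of $n$ in Proposition \ref{cayleydepth}, in the flatness theorem, and in comparing volumes with fibers.

\end{document}
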